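\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\frac{p}{2}}
\renewcommand{\epsilon}{\varepsilon}

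\title[A short proof for rough functional differential equations]{A short proof of well-posedness \\ for rough functional differential equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A short proof is given of the theorem of Kwossek, Neuenkirch and Pr{\"o}mel on existence, uniqueness and a priori bounds for functional differential equations driven by c{\`a}dl{\`a}g rough paths. The Picard iteration is run once, on the whole time interval, and converges in a norm weighted by a step function of time. No local solutions are pasted together, and no jump of the solution is computed. The same weighted estimate yields the local Lipschitz continuity of the It{\^o}--Lyons map.
\end{abstract}

\maketitle

\section{Introduction}

Systems with noise and memory are modelled by differential equations whose coefficients depend on the past of the solution. Lyons' rough paths~\cite{Lyons1998} and Gubinelli's controlled paths~\cite{Gubinelli2004} make it possible to solve such equations one trajectory of the noise at a time. By the work of Friz and Shekhar~\cite{Friz2017} and Friz and Zhang~\cite{Friz2018}, this trajectory may have jumps.

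This note concerns the \emph{rough functional differential equation} (RFDE)
\begin{equation}\label{eq: RFDE}
Y_t = y_t + \int_0^t F_s(Y) \dd \bX_s, \quad t \in [0,T],
\end{equation}
for a c{\`a}dl{\`a}g $p$-rough path $\bX$ with $p \in (2,3)$, a controlled path $y$ and a non-anticipative functional~$F$. Under growth and Lipschitz conditions on $F$, Kwossek, Neuenkirch and Pr{\"o}mel showed that \eqref{eq: RFDE} has exactly one solution, which obeys an a priori bound \cite[Theorem~2.3]{KNP} and is locally Lipschitz in the data \cite[Theorem~2.5]{KNP}. Their proof follows the scheme of~\cite{Friz2018}. The equation is solved on a short half-open interval, the jump at the end point is computed, and the equation is restarted with new data. The a priori bound and the continuity estimate then each need their own analysis of these jumps, and the latter also needs a recursion over the intervals.

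We prove both theorems in full without restarting the equation. Choose times $t_i$ such that $\bX$ has size at most $\epsilon$ on each $[t_i,t_{i+1})$, and give this interval the weight $\epsilon^i$. At a time $t \in [t_i,t_{i+1})$ a rough integral consists of two parts. The part over $[t_i,t]$ gains a factor $\epsilon$ from the driver. The part over $[0,t_i]$ contains all large jumps up to time $t$, but it sees the integrand only \emph{strictly before} $t_i$, and so it gains a factor $\epsilon$ from the weight. This is Lemma~\ref{lemma: weight}, and it implies the convergence of the Picard iterates, uniqueness and continuity. The only other step is to bound the iterates, and that bound is already the a priori estimate.

Among the other results on path-dependent rough equations, all of the following concern continuous drivers. Neuenkirch, Nourdin and Tindel~\cite{Neuenkirch2008} treat constant delays. Ananova~\cite{Ananova2023} and Gao and Li~\cite{Gao2026} obtain existence for Dupire differentiable coefficients from Schauder's theorem. Ananova and Cont~\cite{Ananova2026} solve a class of equations with Volterra memory by local contraction and concatenation.

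The idea of making a contraction global by a time weight is due to Bielecki~\cite{Bielecki1956}. The closest precedent for our argument is the work of Bailleul and Gubinelli~\cite[Sections~2 and~3]{Bailleul2017}, who run a global Picard iteration in exponentially weighted norms for linear equations with H{\"o}lder continuous rough drivers; see also the weighted H{\"o}lder norms in~\cite{CGZ}. From \cite{Friz2018,KNP} we keep the partition into half-open intervals, the half-open form of the sewing estimate, the shape of the local bounds in~\eqref{eq: local bounds}, and the device of putting a large constant in front of the remainder in the norm. What we add is the step weight, which handles the large jumps and the passage from local to global together.

\medskip

\noindent \textbf{Organization of the paper:} Section~\ref{sec: main} contains the weighted estimate and the proofs of the two theorems. Appendix~\ref{sec: appendix} recalls the standard sewing estimate for rough integrals, with its proof. No result of~\cite{KNP} is used.

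\section{Existence, uniqueness and continuity}\label{sec: main}

\subsection{Essentials on c{\`a}dl{\`a}g rough paths}

Fix $T > 0$ and $p \in (2,3)$. All functions take values in finite-dimensional spaces, normed so that $|AB| \leq |A| |B|$ for the products below. For $q \geq 1$ and a function $R = (R_{u,v})_{0 \leq u \leq v \leq T}$, set
\begin{equation*}
\|R\|_{q,[s,t]} := \sup_{\mathcal{P}} \Big( \sum_{[u,v] \in \mathcal{P}} |R_{u,v}|^q \Big)^{\frac{1}{q}},
\end{equation*}
where $\mathcal{P}$ runs through the partitions of $[s,t]$. For a path $Y$ this is applied to $Y_{u,v} := Y_v - Y_u$. In all seminorms, an omitted interval is $[0,T]$, and $[s,t)$ stands for the supremum over the intervals $[s,u]$ with $u < t$. The quantity $\|R\|_{q,[s,t]}^q$ is superadditive in the interval, and $\|R\|_{q,[s,t]}$ is non-increasing in $q$. A point $s \in [r,t]$ is interior to at most one interval of a partition, so Minkowski's inequality gives
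\begin{equation}\label{eq: splitting}
\|R\|_{q,[r,t]} \leq \|R\|_{q,[r,s]} + \|R\|_{q,[s,t]} + \sup_{r \leq u < s < v \leq t} |R_{u,v} - R_{u,s} - R_{s,v}|,
\end{equation}
with $\sup \emptyset := 0$. For the increments of a path the last term vanishes.

The space $\cD^p$ of \emph{c{\`a}dl{\`a}g $p$-rough paths} consists of the pairs $\bX = (X,\X)$ of an $\R^d$-valued path and an $\R^{d \times d}$-valued two-parameter function which are c{\`a}dl{\`a}g in each variable, satisfy Chen's relation $\X_{u,v} = \X_{u,s} + \X_{s,v} + X_{u,s} \otimes X_{s,v}$, and have $\|\bX\|_p < \infty$. Here
\begin{equation*}
\|\bX\|_{p,[s,t]} := \|X\|_{p,[s,t]} + \|\X\|_{\p,[s,t]}, \qquad \|\bX;\wt\bX\|_p := \|X - \wt X\|_p + \|\X - \wt\X\|_{\p}.
\end{equation*}
A pair $(Y,Y')$ of c{\`a}dl{\`a}g paths of finite $p$-variation is \emph{controlled} by $X$ if $R^Y_{u,v} := Y_{u,v} - Y'_u X_{u,v}$ has finite $\p$-variation. Directly from this definition,
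\begin{equation}\label{eq: remainder}
R^Y_{u,v} - R^Y_{u,s} - R^Y_{s,v} = Y'_{u,s} X_{s,v}, \quad u \leq s \leq v.
\end{equation}
We record a controlled path as the triple $\bY = (Y,Y',R^Y)$, so that paths controlled by different drivers can be subtracted. For any triple $\bU = (U,U',R)$ we put
\begin{equation*}
\|\bU\|_{[s,t]} := |U'_s| + \|U'\|_{p,[s,t]} + \|R\|_{\p,[s,t]},
\end{equation*}
and note that $\|\bU\|_{[s,t]} \leq 2 \|\bU\|_{[0,t]}$. In the notation of~\cite{KNP}, $\|\bY\| = \|Y,Y'\|_{X,p}$ and $\|\bY - \wt\bY\| = \|Y,Y';\wt Y,\wt Y'\|_{X,\wt X,p}$.

We take two basic facts from the literature; see \cite{Friz2017} and \cite{Friz2018}, in particular Proposition~2.6 and Remark~2.8 of the latter. First, the space $\cV^p_X(E)$ of $E$-valued controlled paths is complete under the norm $|Y_0| + \|\bY\|$. Second, for every \emph{integrand} $\bV \in \cV^p_X(\cL(\R^d;\R^k))$ the rough integral
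\begin{equation*}
Z_t = \int_0^t V_s \dd \bX_s := \lim_{|\mathcal{P}| \to 0} \sum_{[u,v] \in \mathcal{P}} (V_u X_{u,v} + V'_u \X_{u,v})
\end{equation*}
exists as a limit along partitions of $[0,t]$, and $\cI \bV := (Z,V,R^Z)$ belongs to $\cV^p_X(\R^k)$. The map $\cI$ is linear, and we write $\wt\cI$ for integration against $\wt\bX$. The sewing estimate (Lemma~\ref{lemma: sewing}) says that
\begin{equation}\label{eq: sewing}
\|R^Z\|_{\p,[s,t]} \leq c \|\bV\|_{[s,t)} \|\bX\|_{p,[s,t]}, \quad s < t.
\end{equation}
Throughout, $c \geq 1$ is the constant of that lemma, which depends only on $p$.

\subsection{Rough integration in a weighted norm}

We begin with a well-known way of partitioning the time interval, cf.~\cite[Lemma~1.5]{Friz2018}.

\begin{lemma}\label{lemma: partition}
For $\bX \in \cD^p$ and $\epsilon > 0$ there are times $0 = t_0 < \dots < t_N = T$ such that $N \leq 1 + (2\|\bX\|_p/\epsilon)^p$ and $\|\bX\|_{p,[t_i,t_{i+1})} \leq \epsilon$ for all $i < N$.
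\end{lemma}

\begin{proof}
The function $w(s,t) := \|X\|^p_{p,[s,t]} + \|\X\|^p_{\p,[s,t]}$ is superadditive. The non-decreasing function $t \mapsto \lfloor (2/\epsilon)^p w(0,t) \rfloor$ takes at most $1 + (2\|\bX\|_p/\epsilon)^p$ values; let the $t_i$ be the end points of its level sets. For $t_i < u < v < t_{i+1}$ we have $w(u,v) \leq w(0,v) - w(0,u) \leq (\epsilon/2)^p$, so the variations of $X$ and $\X$ on $[u,v]$ are at most $\epsilon/2$. The same holds on $[t_i,v]$, by letting $u \downarrow t_i$ in each partition sum and using right-continuity.
\end{proof}

Integration does not make the derivative of a controlled path small, since the derivative of $\cI \bV$ is $V$. We therefore use two seminorms, the first of which ignores the derivative. For a triple $\bU = (U,U',R)$, let
\begin{equation*}
\langle \bU \rangle_t := \|U\|_{p,[0,t]} + \|R\|_{\p,[0,t]}, \qquad [\bU]_t := |U_0| + \|U\|_{p,[0,t]} + \|\bU\|_{[0,t]}.
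\end{equation*}
Both are non-decreasing in $t$, and
\begin{equation}\label{eq: two seminorms}
[\bU]_t = \langle \bU \rangle_t + |U_0| + |U'_0| + \|U'\|_{p,[0,t]}.
\end{equation}
A \emph{weight} is a non-increasing function $\rho \colon [0,T] \to (0,1]$. Given a weight, we set
\begin{equation*}
\langle \bU \rangle_\rho := \sup_{0 < t \leq T} \rho(t) \langle \bU \rangle_t, \qquad [\bU]_\rho := \sup_{0 < t \leq T} \rho(t) [\bU]_t.
\end{equation*}
Then $\rho(T) [\bU]_T \leq [\bU]_\rho \leq [\bU]_T$. As $\|Y\|_p \leq (1 + \|X\|_p) \|\bY\|$ for controlled paths, $[\,\cdot\,]_\rho$ is equivalent to the norm of $\cV^p_X$.

\begin{lemma}\label{lemma: weight}
Let $\bX \in \cD^p$ and $\theta \in (0,1]$. There is a weight $\rho$, with $1/\rho(T)$ bounded in terms of $p$, $\theta$ and $\|\bX\|_p$, such that every integrand $\bV \in \cV^p_X$ satisfies
\begin{equation}\label{eq: weighted}
\langle \cI \bV \rangle_\rho \leq \theta [\bV]_\rho.
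\end{equation}
More generally, for every $\wt\bX \in \cD^p$ and every integrand $\wt\bV \in \cV^p_{\wt X}$,
\begin{equation}\label{eq: weighted difference}
\langle \cI \bV - \wt\cI \wt\bV \rangle_\rho \leq \theta [\bV - \wt\bV]_\rho + 12 c \, [\wt\bV]_T \|\bX;\wt\bX\|_p.
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{eq: weighted difference}; the choice $\wt\bV = 0$ gives \eqref{eq: weighted}. Write
\begin{equation*}
\bW := \bV - \wt\bV, \qquad \bZ = (Z,W,R) := \cI \bV - \wt\cI \wt\bV, \qquad \eta := [\wt\bV]_T \|\bX;\wt\bX\|_p.
\end{equation*}

\emph{Step~1: One interval.} Let $s < t$ and $e := [\bW]_{t-} \|\bX\|_{p,[s,t]} + \eta$, where $[\bW]_{t-} := \sup_{u < t} [\bW]_u$. Lemma~\ref{lemma: sewing} gives $\|R\|_{\p,[s,t]} \leq 2ce$. By the definition of the remainder and by~\eqref{eq: remainder},
\begin{align*}
Z_{u,v} - R_{u,v} &= W_u X_{u,v} + \wt V_u (X - \wt X)_{u,v}, \\
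R_{u,v} - R_{u,s} - R_{s,v} &= W_{u,s} X_{s,v} + \wt V_{u,s} (X - \wt X)_{s,v}.
\end{align*}
The first line shows that $\|Z\|_{p,[s,t]} \leq 2ce + e$, and the second is bounded by $e$ for $u < s < v \leq t$. Applying \eqref{eq: splitting} to $Z$ and to $R$, and using $4c + 2 \leq 6c$, we get
\begin{equation}\label{eq: one interval}
\langle \bZ \rangle_t \leq \langle \bZ \rangle_s + 6c \big( [\bW]_{t-} \|\bX\|_{p,[s,t]} + \eta \big).
\end{equation}

\emph{Step~2: The weight.} Take the times $t_i$ of Lemma~\ref{lemma: partition} for $\epsilon := \theta / (6c (1 + \|\bX\|_p))$. For $t \in [0,T]$, let $i \in \{0,\ldots,N\}$ be the largest index with $t_i \leq t$, and define $\rho(t) := \epsilon^i$. We use \eqref{eq: one interval} on $[0,t_i]$ and on $[t_i,t]$, skipping an interval if it is a single point. Since $\langle \bZ \rangle_0 = 0$, this yields
\begin{equation*}
\langle \bZ \rangle_t \leq 6c \big( \|\bX\|_p [\bW]_{t_i-} + \epsilon [\bW]_t + 2 \eta \big),
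\end{equation*}
where the first term is absent if $i = 0$. For $i \geq 1$ we have $\rho = \epsilon^{i-1}$ just before $t_i$, and hence $\epsilon^i [\bW]_{t_i-} \leq \epsilon [\bW]_\rho$. Therefore
\begin{equation*}
\rho(t) \langle \bZ \rangle_t \leq 6c \epsilon (\|\bX\|_p + 1) [\bW]_\rho + 12 c \eta = \theta [\bW]_\rho + 12 c \eta.
\end{equation*}
Finally, $\rho(T) = \epsilon^N$, and $N$ is bounded by Lemma~\ref{lemma: partition}.
\end{proof}

\subsection{Existence and uniqueness}

A \emph{non-anticipative functional} assigns to each $\bY \in \cV^p_X(\R^k)$ an integrand $\bF(\bY) = (F(Y),F'(Y,Y'),R^{F(Y)})$, where $F_t(Y)$ is determined by $Y|_{[0,t]}$ and $F'_t(Y,Y')$ by $(Y,Y')|_{[0,t]}$. Given $\by \in \cV^p_X(\R^k)$, a \emph{solution} of the RFDE is a controlled path $\bY \in \cV^p_X(\R^k)$ that satisfies \eqref{eq: RFDE} and $Y' = y' + F(Y)$. Equivalently, it is a fixed point of
\begin{equation*}
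\cM \bY := \by + \cI \bF(\bY).
\end{equation*}

\begin{assumption}\label{assumption: existence}
There are constants $C_F$ and $L_K$, $K > 0$, such that the following holds for all $\bY, \wt\bY \in \cV^p_X(\R^k)$.

\noindent \textup{(i)} Growth: $\sup_t |F_t(Y)| \leq C_F$ and, for $0 \leq s < t \leq T$,
\begin{align*}
\|F(Y)\|_{p,[s,t]} &\leq C_F \big( 1 + (|Y'_s| + \|Y'\|_{p,[s,t]}) \|X\|_{p,[s,t]} + \|R^Y\|_{\p,[s,t]} \big), \\
\|\bF(\bY)\|_{[s,t]} &\leq C_F (1 + \|\bY\|_{[s,t]})^2 (1 + \|X\|_{p,[s,t]})^2.
\end{align*}
\textup{(ii)} Lipschitz continuity: if $\|\bY\|, \|\wt\bY\| \leq K$ and $0 < t \leq T$, then
\begin{align*}
\|F(Y) - F(\wt Y)\|_{p,[0,t]} &\leq L_K (|Y_0 - \wt Y_0| + \|Y - \wt Y\|_{p,[0,t]}), \\
\|\bF(\bY) - \bF(\wt\bY)\|_{[0,t]} &\leq L_K (|Y_0 - \wt Y_0| + \|\bY - \wt\bY\|_{[0,t]}).
\end{align*}
\end{assumption}

\begin{remark}
Assumption~2.1 of~\cite{KNP} implies Assumption~\ref{assumption: existence}, with $L_K = C_{F,K,X}$. It contains in addition a bound on the jumps of $F(Y)$, and it requires \textup{(ii)} on every interval $[s,t]$. We need only $s = 0$ because the equation is never restarted. Thus the next theorem contains \cite[Theorem~2.3]{KNP}.
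\end{remark}

\begin{theorem}\label{thm: existence}
Let $\bX \in \cD^p$ and $\by \in \cV^p_X(\R^k)$, and let $\bF$ be a non-anticipative functional satisfying Assumption~\ref{assumption: existence}. Then the RFDE~\eqref{eq: RFDE} has exactly one solution $\bY \in \cV^p_X(\R^k)$, and
\begin{equation*}
\|\bY\| \leq K_p(\|\by\|, C_F, \|\bX\|_p)
\end{equation*}
for a function $K_p \colon [0,\infty)^3 \to [0,\infty)$ that depends only on $p$ and is non-decreasing in each variable.
\end{theorem}

\begin{proof}
Define $\bY^0 := \by$ and $\bY^{n+1} := \cM \bY^n$ on all of $[0,T]$, and let $R^n$ be the remainder of $\bY^n$.

\emph{Step~1: The iterates are bounded.} Put
\begin{equation*}
a := \|\by\|, \qquad M := (a + 4)(C_F + 3), \qquad \epsilon := \frac{1}{4c(1 + M)^3}.
\end{equation*}
By \eqref{eq: sewing} and the last growth condition, for all $s < t$,
\begin{equation}\label{eq: remainder of iterate}
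\|R^{n+1}\|_{\p,[s,t]} \leq a + c \, C_F (1 + \|\bY^n\|_{[s,t)})^2 (1 + \|\bX\|_{p,[s,t]})^2 \|\bX\|_{p,[s,t]}.
\end{equation}
We claim that, for all $n$,
\begin{equation}\label{eq: local bounds}
\|R^n\|_{\p,[s,t]} \leq a + 1 \quad \text{and} \quad \|\bY^n\|_{[s,t]} \leq M \qquad \text{whenever } \|\bX\|_{p,[s,t]} \leq \epsilon.
\end{equation}
This is clear for $n = 0$. If it holds for $n$, then \eqref{eq: remainder of iterate} gives the first bound for $n+1$. Since $(Y^{n+1})' = y' + F(Y^n)$, the first two growth conditions give the second:
\begin{equation*}
\|\bY^{n+1}\|_{[s,t]} \leq 2a + C_F + C_F (1 + M \epsilon + a + 1) + (a + 1) \leq M.
\end{equation*}

Now take the times $t_i$ of Lemma~\ref{lemma: partition} for this $\epsilon$, so that $\|\bY^n\|_{[t_i,t_{i+1})} \leq M$ for all $n$. Closing the interval adds at most $2M$ to the $p$-variation of $(Y^{n+1})'$, because this path is bounded by $a + C_F \leq M$. The remainder on the closed interval is bounded by~\eqref{eq: remainder of iterate}. Hence
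\begin{equation*}
\|\bY^{n+1}\|_{[t_i,t_{i+1}]} \leq M' := 4M + c (1 + M)^3 (1 + \|\bX\|_p)^3.
\end{equation*}
Splitting off these intervals one by one from the left, by \eqref{eq: splitting} and \eqref{eq: remainder}, we obtain
\begin{equation*}
\|\bY^{n+1}\| \leq (1 + \|X\|_p) N M' \leq (1 + \|\bX\|_p) \big( 1 + (2\|\bX\|_p/\epsilon)^p \big) M' =: K_p.
\end{equation*}
The number $K_p$ is a non-decreasing function of $a$, $C_F$ and $\|\bX\|_p$, and it also bounds $\|\bY^0\|$.

\emph{Step~2: Contraction on every ball.} Let $K > 0$ be arbitrary and consider the closed set
\begin{equation*}
\cB_K := \{ \bY \in \cV^p_X(\R^k) : Y_0 = y_0, \ \|\bY\| \leq K \}.
\end{equation*}
Let $L := L_K \vee 1$, let $\rho$ be the weight of Lemma~\ref{lemma: weight} for $\theta := 1/(6L^2)$, and give $\cV^p_X(\R^k)$ the equivalent norm
\begin{equation*}
\|\bU\|_* := [\bU]_\rho + 2L \langle \bU \rangle_\rho.
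\end{equation*}
For $\bY, \wt\bY \in \cB_K$, put $\bD := \bY - \wt\bY$ and $\bW := \bF(\bY) - \bF(\wt\bY)$, so that $\cM \bY - \cM \wt\bY = \cI \bW$. We have $D_0 = 0$, and thus $W_0 = 0$ by non-anticipativity. The Lipschitz conditions give
\begin{equation*}
\|W\|_{p,[0,t]} \leq L \langle \bD \rangle_t \qquad \text{and} \qquad [\bW]_t \leq L [\bD]_t.
\end{equation*}
By the first inequality and \eqref{eq: two seminorms}, $[\cI \bW]_\rho \leq \langle \cI \bW \rangle_\rho + L \langle \bD \rangle_\rho$. By the second and \eqref{eq: weighted}, $\langle \cI \bW \rangle_\rho \leq [\bD]_\rho / (6L)$. Together,
\begin{equation}\label{eq: contraction}
\|\cM \bY - \cM \wt\bY\|_* \leq 3L \langle \cI \bW \rangle_\rho + L \langle \bD \rangle_\rho \leq \tfrac{1}{2} \|\bY - \wt\bY\|_*.
\end{equation}

\emph{Step~3: Conclusion.} The iterates lie in $\cB_{K_p}$. By \eqref{eq: contraction} they form a Cauchy sequence, and their limit, which also lies in $\cB_{K_p}$, is a fixed point of $\cM$. Any two solutions lie in a common ball $\cB_K$, so they coincide by~\eqref{eq: contraction}.
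\end{proof}

\subsection{Continuity of the It{\^o}--Lyons map}

The same weight allows us to compare the solutions of two different equations. The following conditions are all part of \cite[Assumption~2.4]{KNP}, so Theorem~\ref{thm: continuity} contains \cite[Theorem~2.5]{KNP}.

\begin{assumption}\label{assumption: continuity}
The non-anticipative functionals $\bF$ and $\wt\bF$ are defined on both $\cV^p_X(\R^k)$ and $\cV^p_{\wt X}(\R^k)$, where they satisfy Assumption~\ref{assumption: existence}~\textup{(i)} with constants $C_F$ and $C_{\wt F}$. On $\cV^p_X(\R^k)$, their difference satisfies it with a constant $C_{F - \wt F}$. For each $K > 0$ there is a constant $L_K$ such that
\begin{align*}
\|\wt F(Y) - \wt F(\wt Y)\|_{p,[0,t]} &\leq L_K (|Y_0 - \wt Y_0| + \|Y - \wt Y\|_{p,[0,t]}), \\
\|\wt\bF(\bY) - \wt\bF(\wt\bY)\|_{[0,t]} &\leq L_K (|Y_0 - \wt Y_0| + \|\bY - \wt\bY\|_{[0,t]} + \|X - \wt X\|_p)
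\end{align*}
for $0 < t \leq T$ and all $\bY \in \cV^p_X(\R^k)$, $\wt\bY \in \cV^p_{\wt X}(\R^k)$ with $\|\bY\|, \|\wt\bY\| \leq K$.
\end{assumption}

\begin{theorem}\label{thm: continuity}
Let $\bX, \wt\bX \in \cD^p$ and let Assumption~\ref{assumption: continuity} hold. Let $\bY$ and $\wt\bY$ solve the RFDE~\eqref{eq: RFDE} with data $(\by,\bF,\bX)$ and $(\wt\by,\wt\bF,\wt\bX)$, and suppose that $\|\bY\|, \|\wt\bY\| \leq K$. Then
\begin{equation*}
|Y_0 - \wt Y_0| + \|\bY - \wt\bY\| \leq C \kappa,
\end{equation*}
where $C$ depends only on $p$, $C_F \vee C_{\wt F}$, $L_K$, $K$, $\|\bX\|_p$ and $\|\wt\bX\|_p$, and
\begin{equation*}
\kappa := |y_0 - \wt y_0| + |F_0(y) - \wt F_0(\wt y)| + \|\by - \wt\by\| + C_{F - \wt F} + \|\bX;\wt\bX\|_p.
\end{equation*}
\end{theorem}

\begin{proof}
The constant $C$ may change from line to line. Choose $L$, $\theta$ and $\rho$ as in Step~2 of the previous proof, and put $\bD := \bY - \wt\bY$ and $\bW := \bF(\bY) - \wt\bF(\wt\bY)$. Then $|D_0| + |W_0| \leq \kappa$ and
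\begin{equation}\label{eq: difference}
\bD = (\by - \wt\by) + \big( \cI \bF(\bY) - \wt\cI \wt\bF(\wt\bY) \big).
\end{equation}
The path $\wt y' = \wt Y' - \wt F(\wt Y)$ is bounded by $K + C_{\wt F}$, so the identity
\begin{equation*}
(y - \wt y)_{u,v} = (y' - \wt y')_u X_{u,v} + \wt y'_u (X - \wt X)_{u,v} + (R^y - R^{\wt y})_{u,v}
\end{equation*}
shows that $[\by - \wt\by]_T \leq C \kappa$. The growth conditions give $[\wt\bF(\wt\bY)]_T \leq C$ and $[(\bF - \wt\bF)(\bY)]_T \leq C \kappa$. Writing $\bW = (\bF - \wt\bF)(\bY) + (\wt\bF(\bY) - \wt\bF(\wt\bY))$, we deduce from the Lipschitz conditions that
\begin{equation*}
\|W\|_{p,[0,t]} \leq L \langle \bD \rangle_t + C \kappa \qquad \text{and} \qquad [\bW]_t \leq L [\bD]_t + C \kappa.
\end{equation*}
Since $D' = y' - \wt y' + W$, the first inequality and \eqref{eq: two seminorms} give $[\bD]_\rho \leq 2L \langle \bD \rangle_\rho + C \kappa$. The second, with \eqref{eq: difference} and \eqref{eq: weighted difference}, gives $\langle \bD \rangle_\rho \leq [\bD]_\rho / (6L) + C \kappa$. Thus
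\begin{equation*}
[\bD]_\rho \leq \tfrac{1}{3} [\bD]_\rho + C \kappa.
\end{equation*}
As $[\bD]_\rho$ is finite, we conclude that $|D_0| + \|\bD\| \leq [\bD]_\rho / \rho(T) \leq C \kappa$.
\end{proof}

\appendix
\section{The local estimate for rough integration}\label{sec: appendix}

The following estimate is standard, see \cite[Theorem~2.5 and Proposition~2.6]{Friz2018}. Since the half-open intervals matter to us, we include its proof, which is Young's argument~\cite{Young1936}. The case $\wt\bV = 0$ is~\eqref{eq: sewing}.

\begin{lemma}\label{lemma: sewing}
Let $\bX, \wt\bX \in \cD^p$, let $\bV \in \cV^p_X$ and $\wt\bV \in \cV^p_{\wt X}$ be integrands, and write $(Z,W,R) := \cI \bV - \wt\cI \wt\bV$. Then, with $c := 1 + \sum_{n \geq 1} (4/n)^{3/p}$ and for all $s < t$,
\begin{equation*}
\|R\|_{\p,[s,t]} \leq c \big( \|\bV - \wt\bV\|_{[s,t)} \|\bX\|_{p,[s,t]} + \|\wt\bV\|_{[s,t)} \|\bX;\wt\bX\|_p \big).
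\end{equation*}
\end{lemma}

\begin{proof}
Let $(W,W',R^W) := \bV - \wt\bV$ and $\Xi_{u,v} := V_u X_{u,v} + V'_u \X_{u,v} - \wt V_u \wt X_{u,v} - \wt V'_u \wt\X_{u,v}$. By Chen's relation,
\begin{equation*}
\Xi_{u,r} + \Xi_{r,v} - \Xi_{u,v} = R^W_{u,r} X_{r,v} + W'_{u,r} \X_{r,v} + R^{\wt V}_{u,r} (X - \wt X)_{r,v} + \wt V'_{u,r} (\X - \wt\X)_{r,v}.
\end{equation*}
Denote the four products by $A^j_{u,r} B^j_{r,v}$, and the variation exponents of their factors by $p_j$ and $q_j$, so that $\{p_j,q_j\} = \{p,\p\}$. Set
\begin{equation*}
S_{u,v} := \sum_{j=1}^4 \|A^j\|_{p_j,[u,v)} \|B^j\|_{q_j,[u,v]}.
\end{equation*}
Consider a partition $u = u_0 < \dots < u_{n+1} = v$ with $n \geq 1$, and let $e_l$ be the change in the Riemann sum of $\Xi$ when the interior point $u_l$ is deleted. Since $p/3 < 1$ and $u_n < v$, H{\"o}lder's inequality with exponents $3$ and $3/2$ gives
\begin{equation*}
\sum_{l=1}^n |e_l|^{\frac{p}{3}} \leq \sum_{j=1}^4 \sum_{l=1}^n |A^j_{u_{l-1},u_l}|^{\frac{p}{3}} |B^j_{u_l,u_{l+1}}|^{\frac{p}{3}} \leq 4 S_{u,v}^{\frac{p}{3}}.
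\end{equation*}
So some point can be deleted at a cost of at most $(4/n)^{3/p} S_{u,v}$. Deleting all interior points in this way, and then letting the mesh of the original partition tend to zero, we get $|Z_{u,v} - \Xi_{u,v}| \leq (c - 1) S_{u,v}$. Consequently,
\begin{equation*}
|R_{u,v}| \leq (c - 1) S_{u,v} + |W'_u| |\X_{u,v}| + |\wt V'_u| |(\X - \wt\X)_{u,v}|.
\end{equation*}
Now take the $\ell^{p/2}$-norm over a partition of $[s,t]$. That of $S$ is at most $S_{s,t}$: in each product, use monotonicity for the $p$-variation and superadditivity for the $\p$-variation. Since $|W'_u| \leq \|\bV - \wt\bV\|_{[s,t)}$ and $|\wt V'_u| \leq \|\wt\bV\|_{[s,t)}$ for $u \in [s,t)$, the estimate follows.
\end{proof}

\end{document}
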